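# Optimal column distances by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Schaller proved that certain convolutional codes built from MacDonald codes have optimal column distances over every finite field, and that they are essentially unique when the dimension divides the degree. We give a short, self-contained proof. If $G$ generates their code and $G'$ generates a competitor, then the rows of $G^{\mathsf T}G'$ are codewords of the competitor and its columns are codewords of their code. Counting the nonzero coefficients of this matrix in two ways proves optimality. The equality case classifies the optimal codes, with no divisibility assumption.

## 1. The theorem and earlier work

### Definitions

Let $F=\mathbb F_q$. For a polynomial vector or matrix $X=\sum_i X_iz^i$ over $F$, put
$$w_j(X)=\operatorname{wt}(X_0)+\dots+\operatorname{wt}(X_j),$$
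where $\operatorname{wt}$ counts nonzero entries. The *weight* of $X$ is $\sum_i\operatorname{wt}(X_i)$.

We use the definitions of [LS]. An $(n,k)$ *convolutional code* is a module $\mathcal C=\{uG:u\in F[z]^k\}$, where the *generator matrix* $G\in F[z]^{k\times n}$ has rank $k$.

- $G$ is *minimal* if the sum of its row degrees equals the largest degree of its $k\times k$ minors. An $(n,k,\delta)$ *code* is a code with a minimal generator matrix whose row degrees sum to $\delta$.
- $\mathcal C$ is *delay-free* if $G_0$ has rank $k$. This does not depend on the choice of $G$.
- $\mathcal C$ is *non-catastrophic* if it is the kernel of a full-rank $(n-k)\times n$ polynomial matrix.
- The *column distances* are $d_j(\mathcal C)=\min\{w_j(v):v\in\mathcal C,\ v_0\ne0\}$. They are nondecreasing in $j$. The *free distance* $d_{\rm free}(\mathcal C)$ is the least weight of a nonzero codeword.
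- A delay-free $(n,k,\delta)$ code has *optimal column distances* if its sequence $(d_0,d_1,\dots)$ is lexicographically largest among all delay-free $(n,k,\delta)$ codes over $F$.

### The code

Fix $k\ge1$ and $\delta\ge0$. Put $m=\lfloor\delta/k\rfloor$ and
$$n=\frac{q^\delta(q^k-1)}{q-1},\qquad a=q^{\delta+k-1},\qquad b=\Big(1-\frac1q\Big)n=q^{\delta+k-1}-q^{\delta-1}.$$
Choose $\nu_1,\dots,\nu_k\in\{m,m+1\}$ with sum $\delta$. Let $S$ be the set of nonzero column vectors in $F^k$ whose first nonzero entry is $1$.

From now on, $G$ is the matrix whose columns are all the vectors $g=g_0+g_1z+\cdots\in F[z]^k$ such that $g_0\in S$ and, for each $r$, the $r$-th entry of $g$ has degree at most $\nu_r$. Let $\mathcal C$ be the code it generates.

A column is specified by $g_0\in S$ and $\delta$ freely chosen field elements, which include all entries of $g_1,\dots,g_m$. So there are $n$ columns. Stacking these coefficients gives the matrix with column set $S\times F^\delta$, which is the MacDonald generator matrix used in [LS]. Thus $\mathcal C$ is exactly their Construction 1.

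**Theorem 1.** *The code $\mathcal C$ is a delay-free, non-catastrophic $(n,k,\delta)$ code with*
$$d_j(\mathcal C)=a+\min(j,m)\,b\quad(j\ge0),\qquad d_{\rm free}(\mathcal C)=a+mb.$$
*It has optimal column distances. More precisely, every delay-free $(n,k,\delta)$ code $\mathcal C'$ satisfies the following.*

*(i) $d_j(\mathcal C')\le d_j(\mathcal C)$ for all $j\le m$.*

*(ii) If $d_m(\mathcal C')=d_m(\mathcal C)$, then $d_j(\mathcal C')=d_j(\mathcal C)$ for all $j\ge m$.*

A *monomial matrix* is the product of an invertible diagonal matrix over $F$ and a permutation matrix.

**Theorem 2.** *A delay-free $(n,k,\delta)$ code with minimal generator matrix $G'$ has optimal column distances if and only if*
$$G'\equiv GM\pmod{z^{m+1}}$$
*for some monomial matrix $M$. If $k\mid\delta$, this congruence forces $G'=GM$.*

### Previous results

Theorem 1, without the refinements (i) and (ii), is the main theorem of Lieb and Schaller [LS, Theorem 4.2]. Uniqueness for $k\mid\delta$ is [LS, Theorem 4.8]. The binary construction is due to Abreu, Lieb and Rosenthal [ALR], whose inductive optimality argument was completed in [LS] (see Remark 4.7 there).

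To my knowledge, [LS] contains the only previous proof of the general theorem. It is an induction on $j$ that carries a constant-weight hypothesis on the competing code. Each step pads the stacked coefficient matrices of both codes with copies of a simplex matrix and identifies one padded code as a repeated simplex code. It then applies Plotkin's inequality to the other, analyses equality, and removes the padding. The remaining assertions use the left-primeness criterion for non-catastrophic codes and the convergence of column distances to the free distance. Uniqueness uses Bonisoli's classification of one-weight codes [B].

### What is new

The new step is to **use the columns of $G$ as messages for the competing code**. The weight computation for $\mathcal C$, which is needed anyway for the distance formula, then also bounds every competitor. One line, inequality (3) below, replaces the induction, the padding and the separate Plotkin lemma. None of the other results just listed is needed.

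The proof also gives slightly more. Statement (i) does not assume that the earlier column distances agree, and Theorem 2 covers $k\nmid\delta$.

The other ingredients are classical. Counting an array of codewords by rows and by columns is Plotkin's idea [P]. Convolutional codes with an equidistance property like (1) go back to Massey [Mas]. Choosing a generator row of degree at most $m$ is standard and is also done in [ALR, LS]. Lemma 3, used only for Theorem 2, is MacWilliams's equivalence theorem [Mac, BGG], and we include a proof.

## 2. Proof of Theorem 1

**Parameters.** The unit vectors $e_1,\dots,e_k$ are columns of $G$, so we may order the columns to have $G=(I\mid R)$. Hence $\mathcal C$ is delay-free, and it is non-catastrophic because it is the kernel of $(-R^{\mathsf T}\mid I)$. The row degrees $\nu_r$ sum to $\delta$, so no $k\times k$ minor has larger degree. The columns $(1+z+\dots+z^{\nu_r})e_r$ give a minor of degree $\delta$. Thus $G$ is minimal and $\mathcal C$ is an $(n,k,\delta)$ code.

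**Step 1: the weights in $\mathcal C$.** Let $v=uG$ with $v_0\neq0$, or equivalently $u_0\ne0$. The entry of $v_i$ in the position of the column $g$ is
$$u_0g_i+u_1g_{i-1}+\dots+u_ig_0.$$
For $i=0$, this is nonzero for $(q^k-q^{k-1})/(q-1)=q^{k-1}$ choices of $g_0\in S$, each of which occurs in $q^\delta$ columns. For $1\le i\le m$, fix all coefficients of $g$ except $g_i$. As $g_i$ runs through $F^k$, the entry takes every value in $F$ equally often. Therefore
$$\operatorname{wt}(v_0)=a,\qquad \operatorname{wt}(v_i)=b\quad(1\le i\le m).\tag{1}$$
In particular, $d_j(\mathcal C)=a+jb$ for $j\le m$.

Every nonzero codeword is $z^t$ times such a $v$, for some $t\ge0$. Multiplication by $z^t$ preserves weight and cannot increase $w_j$. Hence $d_{\rm free}(\mathcal C)\ge a+mb$, and
$$w_j(c)\le a+jb\qquad\text{for all }c\in\mathcal C\text{ and }j\le m.\tag{2}$$

**Step 2: the double count.** Let $\mathcal C'$ be a delay-free $(n,k,\delta)$ code with minimal generator matrix $G'$. Consider the $n\times n$ polynomial matrix
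$$P=G^{\mathsf T}G'.$$
Each row $g^{\mathsf T}G'$ of $P$ is a codeword of $\mathcal C'$, and its constant term $g_0^{\mathsf T}G'_0$ is nonzero. Each column of $P$ is a row of $P^{\mathsf T}=(G')^{\mathsf T}G$, so it is a codeword of $\mathcal C$. Counting by rows on the left, and by columns with (2) on the right, gives
$$\boxed{\,n\,d_j(\mathcal C')\ \le\ w_j(P)\ \le\ n\,(a+jb)\,}\qquad(j\le m).\tag{3}$$
This proves (i).

**Step 3: equality.** Suppose that $d_m(\mathcal C')=a+mb$. Then every row of $P$ has $w_m\ge a+mb$, so by (3) every row has $w_m=a+mb$. The rows of $G'$ are among the rows of $P$, because $G=(I\mid R)$. Their degrees sum to $\delta<k(m+1)$, so one of them has degree at most $m$. This row is a codeword with nonzero constant term and total weight $a+mb$. Since column distances are nondecreasing,
$$d_j(\mathcal C')=a+mb\qquad\text{for all }j\ge m.$$
The case $\mathcal C'=\mathcal C$ completes the formulas for $d_j(\mathcal C)$ and $d_{\rm free}(\mathcal C)$. The general case is then (ii).

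By (ii), if the column distances of $\mathcal C'$ and $\mathcal C$ differ at all, they first differ at an index $j\le m$. By (i), the value for $\mathcal C$ is the larger one there. So $\mathcal C$ has optimal column distances. $\square$

## 3. Proof of Theorem 2

**Lemma 3 (MacWilliams).** *If $A,A'\in F^{s\times n}$ satisfy $\operatorname{wt}(yA)=\operatorname{wt}(yA')$ for all $y\in F^s$, then $A'=AM$ for a monomial matrix $M$.*

*Proof.* Fix a column vector $p\in F^s$, possibly zero, and average $\operatorname{wt}(yA)$ over the subspace $\{y:yp=0\}$. A column of $A$ lying in $Fp$ contributes $0$. Any other column defines a nonzero linear form on this subspace and contributes $1-1/q$. The same holds for $A'$, so the two matrices have equally many columns in $Fp$, for every $p$. Thus they have equally many zero columns, and equally many nonzero columns on each line through the origin. Matching these columns gives $M$. $\square$

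*Proof of Theorem 2.* Let $\mathcal C'$ be the code generated by $G'$. If $G'\equiv GM\pmod{z^{m+1}}$, then $d_j(\mathcal C')=d_j(\mathcal C)$ for $j\le m$. By Theorem 1(ii), this holds for all $j$, so $\mathcal C'$ is optimal.

Conversely, let $\mathcal C'$ be optimal. It has the same column distances as $\mathcal C$, so equality holds in (3) for every $j\le m$. Each row of $P$ therefore has $w_j=a+jb$ for all $j\le m$, which means that it satisfies (1). Modulo $z^{m+1}$, every message $u$ with $u_0\ne0$ is a nonzero scalar multiple of a row of $G^{\mathsf T}$. So both $uG$ and $uG'$ satisfy (1) whenever $u_0\neq0$.

Every nonzero message is a power of $z$ times such a message. It follows that, for *every* $u$, the coefficients of $z^m$ in $uG$ and $uG'$ have equal weight. These coefficients are $yA$ and $yA'$, where
$$y=(u_m,\dots,u_0),\qquad A=\begin{pmatrix}G_0\\ \vdots\\ G_m\end{pmatrix},\qquad A'=\begin{pmatrix}G'_0\\ \vdots\\ G'_m\end{pmatrix}.$$
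Since $y$ is arbitrary, Lemma 3 gives $A'=AM$. This is the required congruence.

Finally, let $k\mid\delta$. Every row of $GM$ then has degree exactly $m$, so the congruence forces every row of $G'$ to have degree at least $m$. These degrees sum to $\delta=km$, so they all equal $m$. Hence $G'=GM$. $\square$

## 4. Two remarks

**Other lengths.** Step 2 does not use the degree of $\mathcal C'$, and it works for any length $N$. The matrix $P$ is then $n\times N$, and (3) becomes
$$n\,d_j(\mathcal C')\le w_j(P)\le N(a+jb)\qquad(j\le m).$$
For $N=\xi n$, Step 3 applies with $\xi a$ and $\xi b$ in place of $a$ and $b$. So the $\xi$-fold repetition $(G\mid\cdots\mid G)$ also has optimal column distances, as stated in [LS, Remark 4.9] and, for $q=2$, in [ALR].

**Statement (i) does not extend to all $j$.** Take $q=3$ and $k=\delta=1$. Then $G=(1,\,1+z,\,1-z)$ has column distances $3,5,5,\dots$. Let $G'=(1+z,\,1+z,\,1-z)$ and $v=uG'$ with $u_0\ne0$. Then $\operatorname{wt}(v_0)=3$ and
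$$v_i=(u_i+u_{i-1},\ u_i+u_{i-1},\ u_i-u_{i-1})\qquad(i\ge1).$$
If $u_1,u_2,u_3$ are all nonzero, so are $v_1,v_2,v_3$. Otherwise the first $i$ with $u_i=0$ has $i\le3$ and $\operatorname{wt}(v_i)=3$. Hence $d_3(\mathcal C')\ge6>d_3(\mathcal C)$. The lexicographic order in the definition of optimality is therefore essential.
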